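\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Spectral Measures for $SU(3)$ Nimrep Graphs \\ via Fourier Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Evans and Pugh for the spectral measures of the $SU(3)$ nimrep graphs of types $\mathcal{A}$, $\mathcal{D}$ and $\mathcal{A}^{\ast}$. No matrix is diagonalised. The measures for the fusion graph $\mathcal{A}^{(l)}$, its infinite version and its orbifold are obtained together, by inspecting the six exponents of the Weyl denominator.
\end{abstract}

\section{Introduction}

Evans and Pugh \cite{EP1} extended to $SU(3)$ the computation by Banica and Bisch \cite{BB} of the spectral measures of the $ADE$ diagrams. The Dynkin diagrams are replaced there by the directed graphs attached to $SU(3)$ modular invariants \cite{DZ}, which occur in subfactor theory as nimreps, or non-negative integer matrix representations of the fusion rules. The main results of \cite{EP1} give the measures for the representation graphs $\mathcal{A}^{(6\infty)}$ of $\mathbb{T}^2$ and $\mathcal{A}^{(\infty)}$ of $SU(3)$, and for the three series $\mathcal{A}^{(l)}$, $\mathcal{D}^{(3k)}$, $\mathcal{A}^{(l)\ast}$. Further graphs were treated in \cite{EP2}. Our purpose is to prove these main results directly from the definitions of the graphs.

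Let $\mathcal{G}$ be a directed graph of bounded degree, with a distinguished vertex $\ast$ and with $\Delta(v,w)$ edges from $v$ to $w$. We let $\Delta$ act on functions by $(\Delta f)(v) = \sum_w \Delta(v,w) f(w)$, and write $e_v$ for the indicator function of $v$. When $\Delta$ is normal, the spectral measure of $\mathcal{G}$ is the unique compactly supported probability measure $\mu$ on $\mathbb{C}$ with
\begin{equation} \label{moments}
\int z^m \overline{z}^n \, \mathrm{d}\mu(z) = (\Delta^m \Delta^{\ast n} e_{\ast})(\ast), \qquad m,n \geq 0.
\end{equation}
These numbers are real, so exchanging $\Delta$ and $\Delta^{\ast}$ does not alter $\mu$. For $SU(3)$ graphs, $\mu$ is described as the image of an $S_3$-invariant measure $\varepsilon$ on $\mathbb{T}^2$ under
$$\Phi(\omega_1,\omega_2) = \omega_1 + \omega_1^{-1}\omega_2 + \omega_2^{-1},$$
whose range is the solid deltoid $\mathfrak{D}$. One calls $\varepsilon$ the spectral measure over $\mathbb{T}^2$.

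Let $J$ be the Jacobian of $\Phi$, let $\mathrm{d}_{l/2}$ be the uniform probability measure on the $l^{\mathrm{th}}$ roots of unity, and let $\mathrm{d}^{(l)}$ be the uniform probability measure on
\begin{equation} \label{Dl}
D_l = \{ (e^{2\pi i q_1/3l}, e^{2\pi i q_2/3l}) : \; q_1, q_2 \in \mathbb{Z}, \; q_1 + q_2 \equiv 0 \bmod 3 \}.
\end{equation}
The formulae to be proved are the following, where theorems in \cite{EP1} are numbered as in the arXiv version.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|} \hline
Graph & Spectral measure & In \cite{EP1} & Here \\ \hline\hline
$\mathcal{A}^{(6\infty)}$ & $\mathrm{d}\omega_1 \, \mathrm{d}\omega_2$ & 6.2, 6.3 & \ref{thm:lattice} \\ \hline
$\mathcal{A}^{(l)}$, $l \geq 4$ & $(24\pi^4)^{-1} J^2 \, \mathrm{d}^{(l)}$ & 7.1 & \ref{thm:A} \\ \hline
$\mathcal{A}^{(\infty)}$ & $(24\pi^4)^{-1} J^2 \, \mathrm{d}\omega_1 \, \mathrm{d}\omega_2$ & 7.2 & \ref{thm:A} \\ \hline
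$\mathcal{D}^{(3k)}$, $k \geq 2$ & $(24\pi^4)^{-1} J^2 \, \mathrm{d}_{3k/2}\omega_1 \, \mathrm{d}_{3k/2}\omega_2$ & 7.5 & \ref{thm:D} \\ \hline
$\mathcal{A}^{(l)\ast}$, $l \geq 4$ & $2 \, \mathrm{Im}(u)^2 \, \mathrm{d}_{l/2}u$ \quad (over $\mathbb{T}$) & 7.6 & \ref{thm:Astar} \\ \hline
\end{tabular}
\end{center}

We also obtain the densities of the infinite graphs over $\mathfrak{D}$. The argument covers $\mathcal{D}^{(l)}$ whether or not $3$ divides $l$, and $\mathcal{A}^{(l)\ast}$ with any distinguished vertex. The exceptional graphs and the Hilbert series discussed in \cite{EP1} are not considered.

The proof in \cite{EP1} for $\mathcal{A}^{(l)}$ starts from the Verlinde formula and the explicit unitary $S$-matrix. It identifies a row of $S$ with $J$, and then counts the interior, edge and corner points of a fundamental domain. The infinite graph is reached by a limit, and each of the other two series needs its own list of eigenvectors.

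There are two more elementary routes to the measure of $\mathcal{A}^{(l)}$. One diagonalises $\Delta$ by antisymmetrised exponentials and uses their discrete orthogonality on the alcove. This is carried out in various forms by Beauville \cite[Section 9]{Be}, by Defosseux \cite{De}, and, in the language of cubature on the deltoid, by Li, Sun and Xu \cite{LSX}; see also the Bethe ansatz treatment of Korff and Stroppel \cite{KS}. The other is the reflection principle of Gessel and Zeilberger \cite{GZ}, which expresses the number of walks in an alcove as a signed sum over the affine Weyl group. Grabiner \cite{Gr} converted such sums into finite sums over roots of unity. For $\mathcal{A}^{(\infty)}$ one may instead appeal to Weyl's integration formula.

We borrow from these works the classical observation that antisymmetry forces vanishing on the walls. The plan of checking a recurrence, a boundary condition and an initial condition is also familiar from the method of images, as in \cite{BF}. The saving comes from applying this plan to the Fourier coefficients of the proposed measure itself, with one of its two Weyl denominators removed. There is then no eigenbasis to construct, normalise or prove complete, no affine Weyl group or fundamental domain, and no limit to take. The orthogonality relations are replaced by their vacuum row, which we verify by reducing six pairs of integers modulo $l$. Three of the pairs fall outside the graph and the other three fall on its corners. Keeping one corner gives $\mathcal{A}^{(l)}$, and keeping all three gives $\mathcal{D}^{(l)}$.

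In Section \ref{sect:SU3} we set up coordinates, compute the Jacobian and deal with $\mathcal{A}^{(6\infty)}$. Section \ref{sect:ADE} contains the main argument, which consists of Lemmas \ref{lem:walls} and \ref{lem:corners}, followed by its application to the orbifolds and its one-variable form for $\mathcal{A}^{(l)\ast}$. None of the results cited above is used in the proofs.

\section{$SU(3)$ Case} \label{sect:SU3}

\subsection{The torus and the deltoid}

The coordinates
$$x_1 = \omega_1, \qquad x_2 = \omega_1^{-1}\omega_2, \qquad x_3 = \omega_2^{-1}$$
identify $\mathbb{T}^2$ with the group of triples in $\mathbb{T}^3$ of product $1$. The group $S_3$ acts by permuting them, and $z = \Phi(\omega_1,\omega_2) = x_1 + x_2 + x_3$. Since
\begin{equation} \label{cubic}
(X - x_1)(X - x_2)(X - x_3) = X^3 - z X^2 + \overline{z} X - 1,
\end{equation}
the fibres of $\Phi$ are exactly the $S_3$-orbits. Thus $\mathbb{T}^2/S_3$ is homeomorphic to $\mathfrak{D}$, and each measure on $\mathfrak{D}$ is the image of exactly one invariant measure on $\mathbb{T}^2$.

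For $v = (a,b) \in \mathbb{Z}^2$ write $\omega^v = \omega_1^a \omega_2^b = x_1^a x_3^{-b}$. With $s_1 = (1,0)$, $s_2 = (-1,1)$, $s_3 = (0,-1)$ we have $x_j = \omega^{s_j}$, and so
\begin{equation} \label{steps}
z \, \omega^v = \sum_{j=1}^3 \omega^{v + s_j}, \qquad \overline{z} \, \omega^v = \sum_{j=1}^3 \omega^{v - s_j}.
\end{equation}
The Weyl denominator $\delta = (x_1 - x_2)(x_1 - x_3)(x_2 - x_3)$ is the alternating sum over $S_3$ of the monomial $x_1^2 x_2 = \omega^{(1,1)}$. Explicitly,
\begin{equation} \label{delta}
\delta = \omega^{(1,1)} + \omega^{(-2,1)} + \omega^{(1,-2)} - \omega^{(-1,-1)} - \omega^{(2,-1)} - \omega^{(-1,2)}.
\end{equation}
In particular $\overline{\delta} = -\delta$, so $|\delta|^2$ is minus the discriminant of the cubic (\ref{cubic}):
$$|\delta|^2 = Q(z) := 27 - 18 z \overline{z} + 4 z^3 + 4 \overline{z}^3 - z^2 \overline{z}^2.$$

Put $\omega_j = e^{2\pi i \theta_j}$. Then $\partial z/\partial\theta_1 = 2\pi i (x_1 - x_2)$ and $\partial z/\partial\theta_2 = 2\pi i (x_2 - x_3)$. The Jacobian $J = \det \big( \partial(\mathrm{Re}\,z, \mathrm{Im}\,z)/\partial(\theta_1,\theta_2) \big)$ is therefore
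$$J = 4\pi^2 \, \mathrm{Im} \big( (\overline{x}_1 - \overline{x}_2)(x_2 - x_3) \big) = 4\pi^2 \, \mathrm{Im} \Big( \frac{x_1}{x_3} + \frac{x_2}{x_1} + \frac{x_3}{x_2} \Big) = -2\pi^2 i \, \delta,$$
because the three quotients are the first three terms of (\ref{delta}). Hence
\begin{equation} \label{Jdelta}
\frac{J^2}{24\pi^4} = \frac{|\delta|^2}{6}.
\end{equation}

Outside the null set $\{ \delta = 0 \}$, the map $\Phi$ is a six-to-one local diffeomorphism. By a change of variables, it sends the Haar probability measure $\mathrm{d}\omega_1 \, \mathrm{d}\omega_2$ to
\begin{equation} \label{push}
\frac{6}{|J|} \, \mathrm{d}z = \frac{3}{\pi^2 \sqrt{Q(z)}} \, \mathrm{d}z,
\end{equation}
where $\mathrm{d}z$ is area measure on $\mathfrak{D}$.

\subsection{Spectral measure for $\mathcal{A}^{(6\infty)}$}

This graph has vertex set $\mathbb{Z}^2$, edges $v \to v + s_j$ for $j = 1,2,3$, and $\ast = (0,0)$. Its adjacency operator is a sum of three translations, and so is normal.

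\begin{theorem} \label{thm:lattice}
The graph $\mathcal{A}^{(6\infty)}$ has spectral measure $\mathrm{d}\omega_1 \, \mathrm{d}\omega_2$ over $\mathbb{T}^2$, and $3 \pi^{-2} Q(z)^{-1/2} \, \mathrm{d}z$ over $\mathfrak{D}$.
\end{theorem}
\emph{Proof:}
Let $F_{m,n}(v) = \int z^m \overline{z}^n \omega^v \, \mathrm{d}\omega_1 \, \mathrm{d}\omega_2$. Then $F_{0,0} = e_{\ast}$, and (\ref{steps}) gives $F_{m,n} = \Delta^m \Delta^{\ast n} e_{\ast}$. Evaluating at $\ast$ gives the moments (\ref{moments}). The measure over $\mathfrak{D}$ is (\ref{push}).
\hfill $\Box$

\section{Spectral measures for $\mathcal{ADE}$ graphs via Fourier coefficients} \label{sect:ADE}

\subsection{Graphs $\mathcal{A}^{(l)}$, $l \leq \infty$}

For $4 \leq l \leq \infty$, the graph $\mathcal{A}^{(l)}$ is the subgraph of $\mathcal{A}^{(6\infty)}$ induced on
$$V_l = \{ (a,b) \in \mathbb{Z}^2 : \; a > 0, \; b > 0, \; a + b < l \},$$
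with $\ast = (1,1)$. The usual Dynkin labels of $(a,b)$ are $(a-1,b-1)$. In this subsection and the next, $\Delta$ is the adjacency operator of $\mathcal{A}^{(l)}$.

We first check that $\Delta$ is normal, so that the spectral measure is defined. Introduce a third coordinate $c = l - a - b$, which is $\infty$ when $l = \infty$. The steps become $(1,0,-1)$, $(-1,1,0)$, $(0,-1,1)$, and the vertices are the points with all three coordinates positive. The in-degree and out-degree of a vertex both equal the number of its coordinates exceeding $1$. Distinct vertices $v,w$ can share a successor or a predecessor only if $w = v + s_i - s_j$ with $i \neq j$, and the only candidates are then $v + s_i$ and $v - s_j$ respectively. Both are vertices, since each of their coordinates lies between the corresponding coordinates of $v$ and $w$. Thus $\Delta\Delta^{\ast} = \Delta^{\ast}\Delta$.

For finite $l$ we use two $S_3$-invariant subgroups of the torus,
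$$K_l = \{ x_1^l = x_2^l = x_3^l = 1 \} \quad \subset \quad D_l = \{ x_1^l = x_2^l = x_3^l \}.$$
The first consists of all pairs $(\omega_1,\omega_2)$ of $l^{\mathrm{th}}$ roots of unity. The second is the set (\ref{Dl}), since its equations say that $\omega_1^l = \omega_2^{-l}$ is a cube root of unity. We also put $D_{\infty} = \mathbb{T}^2$.

Let $H$ be $K_l$ or $D_l$, let $\int_H$ denote integration against its Haar probability measure, and define a function on $V_l$ by
$$f_H(v) = \int_H \overline{\delta} \, \omega^v.$$

\begin{lemma} \label{lem:walls}
For all $m,n \geq 0$,
$$(\Delta^m \Delta^{\ast n} f_H)(\ast) = \frac{1}{6} \int_H z^m \overline{z}^n |\delta|^2.$$
\end{lemma}
\emph{Proof:}
For $v = (a,b) \in \mathbb{Z}^2$ let
$$F_{m,n}(v) = \int_H z^m \overline{z}^n \, \overline{\delta} \, \omega^v.$$
A transposition of the $x_j$ preserves $\int_H$ and changes the sign of $z^m \overline{z}^n \overline{\delta}$. So $F_{m,n}(v) = 0$ whenever $\omega^v$, as a function on $H$, is fixed by a transposition. This is the case on each of the lines bounding $V_l$:
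\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|} \hline
Line & $\omega^v$ & Transposition \\ \hline\hline
$a = 0$ & $x_3^{-b}$ & $x_1 \leftrightarrow x_2$ \\ \hline
$b = 0$ & $x_1^a$ & $x_2 \leftrightarrow x_3$ \\ \hline
$a + b = l < \infty$ & $(x_1 x_3)^a x_3^{-l}$ & $x_1 \leftrightarrow x_3$ \\ \hline
\end{tabular}
\end{center}
The last row uses $x_1^l = x_3^l$ on $H$.

If $v \in V_l$, each point $v \pm s_j$ lies in $V_l$ or on one of these lines. By (\ref{steps}), the restrictions to $V_l$ therefore satisfy $F_{m+1,n} = \Delta F_{m,n}$ and $F_{m,n+1} = \Delta^{\ast} F_{m,n}$. Hence $F_{m,n} = \Delta^m \Delta^{\ast n} f_H$ on $V_l$.

It remains to evaluate $F_{m,n}(\ast) = \int_H z^m \overline{z}^n \overline{\delta} \, x_1^2 x_2$. Averaging the integrand over $S_3$ replaces $x_1^2 x_2$ by $\delta/6$.
\hfill $\Box$

\begin{lemma} \label{lem:corners}
We have $f_{D_l} = e_{(1,1)}$ for $l \leq \infty$, and $f_{K_l} = e_{(1,1)} + e_{(l-2,1)} + e_{(1,l-2)}$ for $l < \infty$.
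\end{lemma}
\emph{Proof:}
A term $\pm \omega^r$ of (\ref{delta}) contributes $\pm 1$ to $f_H(v)$ if the character $\omega^{v-r}$ is trivial on $H$, and contributes $0$ otherwise. For $l = \infty$, triviality means $v = r$, and $(1,1)$ is the only exponent in $V_{\infty}$.

For finite $l$, triviality requires $v \equiv r \bmod l$, because $H \supset K_l$. Both entries of $v$ lie in $[1,l-2]$, while each negative term of (\ref{delta}) has an entry $-1$. So the negative terms never contribute. The three positive terms can contribute only at
$$v = (1,1), \; (l-2,1), \; (1,l-2), \qquad \textrm{where} \qquad \omega^{v-r} = 1, \; \omega_1^l, \; \omega_2^l$$
respectively. All three characters are trivial on $K_l$. Only the first is trivial on $D_l$, as one sees by taking $(q_1,q_2) = (1,2)$ in (\ref{Dl}).
\hfill $\Box$

\medskip
With $H = D_l$, the two lemmas say that the moments (\ref{moments}) of $\mathcal{A}^{(l)}$ are $\frac{1}{6} \int_{D_l} z^m \overline{z}^n |\delta|^2$. By (\ref{Jdelta}) this identifies the measure over $\mathbb{T}^2$. For $l = \infty$, its image on $\mathfrak{D}$ is $Q/6$ times the measure (\ref{push}). This establishes:

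\begin{theorem} \label{thm:A}
For $4 \leq l < \infty$, the graph $\mathcal{A}^{(l)}$ has spectral measure
$$\mathrm{d}\varepsilon = \frac{1}{24\pi^4} J^2 \, \mathrm{d}^{(l)}$$
over $\mathbb{T}^2$. For $\mathcal{A}^{(\infty)}$, the measures over $\mathbb{T}^2$ and $\mathfrak{D}$ are
$$\mathrm{d}\varepsilon = \frac{1}{24\pi^4} J^2 \, \mathrm{d}\omega_1 \, \mathrm{d}\omega_2, \qquad \mathrm{d}\mu = \frac{1}{2\pi^2} \sqrt{27 - 18 z \overline{z} + 4 z^3 + 4 \overline{z}^3 - z^2 \overline{z}^2} \; \mathrm{d}z.$$
\end{theorem}

\noindent \emph{Remark:}
For $l = \infty$, the averaging at the end of Lemma \ref{lem:walls} is the usual passage from a single coefficient to Weyl's density. It appears, in connection with a conjecture of Kuperberg, in \cite[Section 2]{EP2}.

\subsection{Graphs $\mathcal{D}^{(l)}$}

Let $5 \leq l < \infty$. The rotation $A(a,b,c) = (c,a,b)$ permutes the three steps, so it is an automorphism of $\mathcal{A}^{(l)}$. It has a fixed vertex only when $l = 3k$, namely $o = (k,k,k)$. The graph $\mathcal{D}^{(l)}$ is the orbifold of $\mathcal{A}^{(l)}$ by $A$. Its vertices are the orbits $[v]$ of size three, together with three copies $o_1, o_2, o_3$ of $o$ when $3$ divides $l$. Its adjacency matrix is
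\begin{gather*}
\Delta_{\mathcal{D}}([v],[w]) = \sum_{j=0}^2 \Delta(v, A^j w), \qquad \Delta_{\mathcal{D}}(o_i,o_j) = 0, \\
\Delta_{\mathcal{D}}([v],o_i) = \Delta(v,o), \qquad \Delta_{\mathcal{D}}(o_i,[w]) = \Delta(o,w),
\end{gather*}
and its distinguished vertex is the orbit $[\ast]$ of the three corners. When $3$ does not divide $l$, all terms involving $o$ are to be omitted.

An $A$-invariant function $f$ on $V_l$ gives a function $\widetilde{f}$ on $\mathcal{D}^{(l)}$ by $\widetilde{f}([v]) = f(v)$ and $\widetilde{f}(o_i) = f(o)/3$. Then
\begin{align*}
(\Delta_{\mathcal{D}} \widetilde{f})([v]) &= \sum_{w \neq o} \Delta(v,w) f(w) + 3 \Delta(v,o) \frac{f(o)}{3} = (\Delta f)(v), \\
(\Delta_{\mathcal{D}} \widetilde{f})(o_i) &= \sum_{[w]} \Delta(o,w) f(w) = \frac{1}{3} (\Delta f)(o).
\end{align*}
So $f \mapsto \widetilde{f}$ intertwines $\Delta$ with $\Delta_{\mathcal{D}}$. The construction commutes with reversing all edges, so the same map intertwines $\Delta^{\ast}$ with $\Delta_{\mathcal{D}}^{\ast}$.

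Every function on $\mathcal{D}^{(l)}$ is the sum of some $\widetilde{f}$ and a function supported on the $o_i$ whose values add up to zero. Functions of the second kind are killed by both $\Delta_{\mathcal{D}}$ and $\Delta_{\mathcal{D}}^{\ast}$. Hence $\Delta_{\mathcal{D}}$ is normal.

By Lemma \ref{lem:corners}, $f_{K_l}$ is $A$-invariant and $\widetilde{f}_{K_l} = e_{[\ast]}$. Lemma \ref{lem:walls} now gives
$$(\Delta_{\mathcal{D}}^m \Delta_{\mathcal{D}}^{\ast n} e_{[\ast]})([\ast]) = (\Delta^m \Delta^{\ast n} f_{K_l})(\ast) = \frac{1}{6} \int_{K_l} z^m \overline{z}^n |\delta|^2,$$
and with (\ref{Jdelta}) we conclude:

\begin{theorem} \label{thm:D}
For $5 \leq l < \infty$, and in particular for $l = 3k$ with $k \geq 2$, the graph $\mathcal{D}^{(l)}$ has spectral measure
$$\mathrm{d}\varepsilon = \frac{1}{24\pi^4} J^2 \, \mathrm{d}_{l/2}\omega_1 \, \mathrm{d}_{l/2}\omega_2$$
over $\mathbb{T}^2$.
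\end{theorem}

\noindent \emph{Remark:}
The repeated eigenvalue $0$ of $\mathcal{D}^{(3k)}$ has needed no separate treatment. Its mass is $Q(0)/(3k)^2 = 3/k^2$. For example, $\mathcal{D}^{(6)}$ has mass $3/4$ at $0$ and mass $1/12$ at each cube root of $8$.

\subsection{Graphs $\mathcal{A}^{(l)\ast}$, $l \leq \infty$}

For $4 \leq l < \infty$ let $N = \lfloor (l-1)/2 \rfloor$. The graph $\mathcal{A}^{(l)\ast}$ has vertices $1, \ldots, N$, with one edge in each direction between consecutive vertices. There is a loop at every vertex, except at $N$ when $l$ is odd. This is the labelling for which the eigenvector formula in \cite[Section 7.3]{EP1} holds, and the measure found there is the one at the vertex $1$. For $l = \infty$ the vertices are all the positive integers, each with a loop, and we read $\mathrm{d}_{l/2}u$ as Haar measure on $\mathbb{T}$.

The adjacency operator $\Delta$ is now self-adjoint, and the previous argument can be run in one variable. Fix a vertex $r$, put $t = u + 1 + u^{-1}$, and for $a \in \mathbb{Z}$ let
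$$F_m(a) = \int t^m (u^{-r} - u^r) \, u^a \, \mathrm{d}_{l/2}u.$$
Then
$$F_{m+1}(a) = F_m(a-1) + F_m(a) + F_m(a+1).$$
The substitution $u \mapsto u^{-1}$ shows that $F_m$ is odd, so $F_m(0) = 0$. For finite $l$ it also has period $l$, so $F_m(N+1) = -F_m(l-N-1)$. This means that $F_m(N+1) = 0$ if $l$ is even, and $F_m(N+1) = -F_m(N)$ if $l$ is odd. In every case, $F_{m+1} = \Delta F_m$ on the vertices.

For a vertex $a$ we have $|a - r| < l$ and $0 < a + r < l$, so $F_0 = e_r$ on the vertices. Therefore
$$(\Delta^m e_r)(r) = F_m(r) = \int t^m (1 - u^{2r}) \, \mathrm{d}_{l/2}u = \int t^m \, 2 \, \mathrm{Im}(u^r)^2 \, \mathrm{d}_{l/2}u,$$
where the last equality comes from taking real parts. When $l = \infty$ and $r = 1$, the substitution $t = 1 + 2\cos\theta$ turns the resulting measure $2\pi^{-1} \sin^2\theta \, \mathrm{d}\theta$ on $[0,\pi]$ into a semicircle law. Thus:

\begin{theorem} \label{thm:Astar}
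For $4 \leq l \leq \infty$, the spectral measure of $\mathcal{A}^{(l)\ast}$ at the vertex $r$ is the image of $2 \, \mathrm{Im}(u^r)^2 \, \mathrm{d}_{l/2}u$ under $u \mapsto u + 1 + u^{-1}$. In particular, at the vertex $1$ the measure over $\mathbb{T}$ is
$$\mathrm{d}\varepsilon(u) = 2 \, \mathrm{Im}(u)^2 \, \mathrm{d}_{l/2}u,$$
and for $l = \infty$ its image is $(2\pi)^{-1} \sqrt{4 - (t-1)^2} \, \mathrm{d}t$ on $[-1,3]$.
\end{theorem}

\noindent \emph{Remark:}
For odd $l$ the Perron-Frobenius vector $(\sin(2\pi a/l))_a$ is smallest at $a = N$ rather than at $a = 1$. If that vertex is distinguished, the measure is $(1 - \mathrm{Re}\,u) \, \mathrm{d}_{l/2}u$, since $u^{2N} = u^{-1}$. For $l = 2n+2$, the matrix $\Delta - 1$ is the adjacency matrix of the Dynkin diagram $A_n$, and we recover \cite[Theorem 3.1]{BB}.

\begin{thebibliography}{99}

\bibitem{BF}
T. H. Baker and P. J. Forrester, Random walks and random fixed-point free involutions, 2001. arXiv:math/0107128.

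\bibitem{BB}
T. Banica and D. Bisch, Spectral measures of small index principal graphs, Comm. Math. Phys. {\bf 269} (2007), 259--281.

\bibitem{Be}
A. Beauville, Conformal blocks, fusion rules and the Verlinde formula, Israel Math. Conf. Proc. {\bf 9} (1996), 75--96. arXiv:alg-geom/9405001.

\bibitem{De}
M. Defosseux, Fusion coefficients and random walks in alcoves, 2013. arXiv:1307.3830.

\bibitem{DZ}
P. Di Francesco and J.-B. Zuber, $SU(N)$ lattice integrable models associated with graphs, Nuclear Phys. B {\bf 338} (1990), 602--646.

\bibitem{EP1}
D. E. Evans and M. Pugh, Spectral measures and generating series for nimrep graphs in subfactor theory, Comm. Math. Phys. {\bf 295} (2010), 363--413. arXiv:0906.4314.

\bibitem{EP2}
D. E. Evans and M. Pugh, Spectral measures and generating series for nimrep graphs in subfactor theory II: $SU(3)$, Comm. Math. Phys. {\bf 301} (2011), 771--809. arXiv:1002.2348.

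\bibitem{GZ}
I. M. Gessel and D. Zeilberger, Random walk in a Weyl chamber, Proc. Amer. Math. Soc. {\bf 115} (1992), 27--31.

\bibitem{Gr}
D. J. Grabiner, Random walk in an alcove of an affine Weyl group, and non-colliding random walks on an interval, J. Combin. Theory Ser. A {\bf 97} (2002), 285--306. arXiv:math/0011218.

\bibitem{KS}
C. Korff and C. Stroppel, The $\widehat{\mathfrak{sl}}(n)_k$-WZNW fusion ring: a combinatorial construction and a realisation as quotient of quantum cohomology, Adv. Math. {\bf 225} (2010), 200--268. arXiv:0909.2347.

\bibitem{LSX}
H. Li, J. Sun and Y. Xu, Discrete Fourier analysis, cubature and interpolation on a hexagon and a triangle, SIAM J. Numer. Anal. {\bf 46} (2008), 1653--1681. arXiv:0712.3093.

\end{thebibliography}
\end{document}
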